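\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ncl}{\mathrm{ncl}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Det}{\mathrm{Det}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\numberwithin{equation}{section}

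\title[Leopoldt-type theorems for $A_n$ and $S_n$-extensions]{Leopoldt-type theorems for alternating\\ and symmetric extensions of $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\geq 5$ we determine the Galois extensions $K/\Q$ with group $A_n$ or $S_n$ whose ring of integers is free over its associated order. For $n\geq 8$ these are exactly the tamely ramified ones. More generally, when the Galois group has no non-trivial soluble normal subgroup, we characterise local freeness at every prime, including $2$, and we give a formula for the class of $\OO_K$ in the class group of its associated order.
\end{abstract}

\maketitle

\section{Introduction}

Let $K/\Q$ be a finite Galois extension with group $G$. By the normal basis theorem, $K\cong\Q[G]$ as $\Q[G]$-modules. The integral version of this statement asks whether $\OO_K$ is free over its associated order
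\[
\A_{K/\Q}=\{\lambda\in\Q[G]:\lambda\OO_K\subseteq\OO_K\}.
\]
If $K/\Q$ is tamely ramified, then $\A_{K/\Q}=\Z[G]$, the module $\OO_K$ is locally free, and Taylor \cite{Tay81} proved that its class in the locally free class group $\Cl(\Z[G])$ is the root number class $W_{K/\Q}$.

In the presence of wild ramification, freeness was proved by Leopoldt \cite{Leo} for abelian groups, by Berg\'e \cite{Ber72} for dihedral groups of order $2p$, and by Martinet \cite{Mar} for the quaternion group of order $8$. Ferri \cite{Fer} found necessary and sufficient conditions for further dihedral groups and for $A_4$, $S_4$ and $A_5$. His result for $A_5$ reads as follows.

\begin{theorem}\cite{Fer}\label{thm:ferri}
Suppose that $G\cong A_5$. Then $\OO_K$ is free over $\A_{K/\Q}$ if and only if every wildly ramified prime $p$ lies in $\{3,5\}$ and is weakly ramified with ramification index $2p$.
\end{theorem}

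Ferri lists the possible local structures, tests the induced lattices by computer, and passes from local to global freeness by means of $\Cl(\Z[A_5])=0$. No other insoluble group has trivial class group \cite{EH}. In this article we settle all the remaining alternating and symmetric groups, with no hypothesis on ramification.

\begin{theorem}\label{thm:An}
Suppose that $G\cong A_n$ with $n\geq 6$. Then $\OO_K$ is free over $\A_{K/\Q}$ if and only if one of the following holds:
\begin{enumerate}
\item $K/\Q$ is tamely ramified;
\item $n=7$, the wildly ramified primes are exactly $5$ and $7$, and they are weakly ramified with ramification indices $20$ and $21$.
\end{enumerate}
\end{theorem}

For $G=A_n$ or $S_n$, say that a wildly ramified prime $p$ is \emph{of Sylow type} if it is weakly ramified and its inertia group is the normaliser in $A_n$ of a Sylow $p$-subgroup of $A_n$.

\begin{theorem}\label{thm:Sn}
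Suppose that $G\cong S_n$ with $n\geq 5$, and let $\Sigma$ be the set of wildly ramified primes. Then $\OO_K$ is free over $\A_{K/\Q}$ if and only if one of the following holds:
\begin{enumerate}
\item $\Sigma$ is empty;
\item $n=5$, and each $p\in\Sigma$ either is of Sylow type, or equals $5$ and is weakly ramified with ramification index $20$;
\item $n=6$, $\Sigma=\{3\}$ or $\{3,5\}$, and each $p\in\Sigma$ is of Sylow type;
\item $n=7$, $\Sigma=\{5,7\}$, and both primes are of Sylow type.
\end{enumerate}
\end{theorem}

These results, as well as Theorem \ref{thm:ferri}, will be deduced from two theorems that apply in particular to all almost simple groups. Recall that a proper subgroup $I$ of a finite group $N$ is \emph{strongly $p$-embedded} if $p$ divides $|I|$ but does not divide $|I\cap xIx^{-1}|$ for any $x\in N\setminus I$.

\begin{theorem}\label{thm:local}
Suppose that $G$ has no non-trivial soluble normal subgroup, and let $p$ be any wildly ramified prime. Then $\OO_K$ is locally free over $\A_{K/\Q}$ at $p$ if and only if $p$ is weakly ramified and its inertia group is strongly $p$-embedded in its normal closure in $G$.
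\end{theorem}

For such a prime, with inertia group $I$ and normal closure $N$, the $\F_p[G]$-module
\[
Y_p=\ker\bigl(\F_p[G/I]\longrightarrow\F_p[G/N]\bigr)
\]
is projective. It therefore has a class $[Y_p]\in\Cl(\Z[G])$, namely $[X]-[X']$ for any locally free lattices $X'\subseteq X$ with $X/X'\cong Y_p$.

\begin{theorem}\label{thm:class}
Suppose that $G$ has no non-trivial soluble normal subgroup and that $\OO_K$ is locally free over $\A_{K/\Q}$. Then the class of $\OO_K$ in $\Cl(\A_{K/\Q})$ is the image of
\[
W_{K/\Q}+\sum_{p\text{ wildly ramified}}[Y_p].
\]
If $\Q[G]$ satisfies the Eichler condition, for instance if $G$ is simple, then $\OO_K$ is free over $\A_{K/\Q}$ if and only if this image is zero.
\end{theorem}

The main difficulty is the `only if' part of Theorem \ref{thm:local}, since the inertia group may a priori be very complicated. We do not attempt to compute the associated order. Instead, we show that local freeness forces its conductor to annihilate the non-projective part of the permutation module on $G/I$ (\S\ref{sec:perm}). Estimates for the different (\S\ref{sec:ram}) then control the intersections of conjugates of $I$. The proof uses three consequences of the classification of finite simple groups, stated in \S\ref{subsec:groups}.

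Theorem \ref{thm:class} is proved in \S\ref{sec:class} by reduction to the tame theory of Fr\"ohlich and Taylor. The classes $[Y_p]$ are built from Swan modules and need not vanish, so that, unlike for $A_5$, local freeness does not imply freeness. In \S\ref{sec:AnSn} we decide their vanishing for $A_n$ and $S_n$, and for $\PSL_2(p)$ at $p$; we do not do so for other groups.

\subsection*{Notation and conventions}
Modules are finitely generated left modules. For $H\leq G$ we write ${}^xH=xHx^{-1}$, $\Tr_H=\sum_{h\in H}h$ and $e_H=\Tr_H/|H|$. The normal closure of $H$ is $\ncl_G(H)$, and $1_H^G$ is the character of $\Q[G/H]$. The Frattini subgroup is denoted by $\Phi$, and the largest normal $p$-subgroup by $O_p$. A subscript $p$ on a $\Z$-lattice denotes completion. A prime is weakly ramified if its second lower ramification group is trivial. Unramified primes count as tamely ramified.

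\section{Associated orders, conductors and induction}\label{sec:orders}

\subsection{The local setting}
In \S\S\ref{sec:orders}--\ref{sec:local} the group $G$ is arbitrary unless stated otherwise, and $p$ is a wildly ramified prime. Let $k=\overline{\F}_p$, let $R$ be its ring of Witt vectors, and let $F=R[1/p]$. Choose a prime $\PP$ of $K$ above $p$ and put $L=K_\PP F$. Then $L/F$ is totally ramified, and its Galois group is the inertia group $I$. We normalise the valuation $v$ by $v(p)=1$.

Let $I_i$ be the lower ramification groups, and put $H_i=H\cap I_i$ for $H\leq I$. We write
\[
e=|I|,\qquad P=I_1,\qquad I=P\rtimes T,\qquad Z=I_t,
\]
where $T$ is cyclic of order prime to $p$ and $t$ is the largest index with $I_t\neq1$. For a linear character $\theta$ of order prime to $p$, we denote by $R_\theta$ and $k_\theta$ the corresponding modules of rank one.

The lattice
\[
M=R\otimes_\Z\OO_K=\Ind_I^G\OO_L
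\]
has associated order $\A=R\otimes_\Z\A_{K/\Q}$ in $F[G]$. If $\OO_K$ is locally free at $p$, then $M\cong\A$. Let $\A_I$ be the associated order of $\OO_L$ in $F[I]$. We shall often use that an $R[G]$-linear map between $\A$-lattices is $\A$-linear.

\subsection{Conductors}
Let $\langle x,y\rangle$ be the coefficient of $1$ in $xy\in F[G]$. Let $J$ be the dual lattice of $\A$ for this symmetric form. As $R[G]$ is self-dual, $J$ is a two-sided ideal of $\A$ contained in $R[G]$, and it contains every left $\A$-submodule of $R[G]$. Define $J_I\subseteq R[I]$ in the same way from $\A_I$. The first part of the next lemma goes back to Berg\'e's work on induction \cite{Ber79}.

\begin{lemma}\label{lem:conductor}
\begin{enumerate}
\item We have $J_I\subseteq J$, and $\A_I\A$ is a free left $\A_I$-module.
\item If an $R[I]$-linear map $\OO_L\to Y$ factors through a projective $R[I]$-module, then its image lies in $J_IY$.
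\item For $H\leq I$, the ideal $J_I$ annihilates $\Ind_H^Ik_\theta$ if and only if $\sum_{h\in H}\theta(h)^{-1}h$ maps $\OO_L$ into $p\OO_L$.
\item The ideal $J_I$ annihilates no non-zero projective $k[I]$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\lambda\in\A$. Its truncation to $F[I]$ acts on $\OO_L$ as $\lambda$ followed by the projection $M\to\OO_L$, and so lies in $\A_I$. This gives $J_I\subseteq J$. Applied to the elements $\lambda x^{-1}$, it gives $R[G]\subseteq\A\subseteq\bigoplus_{x\in I\backslash G}\A_Ix$. Hence $\A_I\A$ equals this direct sum.

(ii) The image of a map $\OO_L\to R[I]$ is an $\A_I$-module, so it lies in $J_I$.

(iii) Let $\sigma$ be the sum in question. Since $\Ind_H^Ik_\theta\cong k[I]\sigma$, the first condition says that $J_I\sigma\subseteq pR[I]$. By duality this means $\sigma/p\in\A_I$.

(iv) The indecomposable projectives are the modules $\Ind_T^Ik_\theta$. For these, $\sigma/|T|$ is a non-zero idempotent, which cannot lie in $p\A_I$.
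\end{proof}

\subsection{Review of results on finite groups}\label{subsec:groups}
A $p$-permutation module is a direct summand of a permutation module. We use the following facts from \cite{Bro}. Decompositions of $k[G/I]$ lift to $R[G/I]$. If $U$ is an indecomposable $p$-permutation $k[G]$-module with vertex $V$, then its Brauer quotient
\[
U(V)=U^V\Big/\sum_{V'<V}\Tr_{V/V'}U^{V'}
\]
is a non-zero projective $k[N_G(V)/V]$-module.

\begin{lemma}\label{lem:pperm}
An indecomposable $p$-permutation $R[I]$-lattice with vertex $V$ has the form $\Ind_{VT'}^IR_\theta$, where $T'$ is a Hall $p'$-subgroup of $N_I(V)$ and $\theta$ is a character of $VT'/V$.
\end{lemma}

\begin{proof}
The lattice is a summand of $R[I/V]=\bigoplus_\theta\Ind_{VT'}^IR_\theta$. Each term restricts to $P$ as the sum of the indecomposable lattices $R[P/{}^gV]$ for $g\in I/PT'$. These are pairwise non-isomorphic, because $PT'=PN_I(V)$, and $I$ permutes them transitively. So each term is indecomposable.
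\end{proof}

The following results depend on the classification of finite simple groups. Here $H$ is a finite group.

\begin{itemize}
\item[(G1)] If $V$ is a $p$-subgroup of $H$, then $V\cap{}^xV\cap{}^yV\leq O_p(H)$ for some $x,y\in H$ \cite{Zen}.
\item[(G2)] If $H$ has an automorphism of order prime to $|H|$ whose fixed subgroup is nilpotent, then $H$ is soluble \cite{WC}.
\item[(G3)] Suppose that $H$ is generated by its $p$-elements, has no non-trivial normal $p'$-subgroup, contains $C_p\times C_p$, and has a strongly $p$-embedded subgroup. Then $H$ is simple, or $p=3$ and $H\cong\mathrm{Aut}(\PSL_2(8))$, or $p=5$ and $H\cong\mathrm{Aut}(\mathrm{Sz}(32))$. See \cite[\S7.6]{GLS}, or \cite[Proposition 2.15]{vB} for this formulation.
\end{itemize}

\section{Traces and ramification groups}\label{sec:ram}

We use the standard results of \cite[III--IV]{Ser}. For $H\leq I$ the different of $L/L^H$ has valuation $d_H/e$, where
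\begin{equation}\label{eq:different}
d_H=|H|-1+\sum_{i=1}^t(|H_i|-1).
\end{equation}
A fractional ideal of $L^H$ contains $\Tr_H\OO_L$ if and only if it divides this different. We call $H$ \emph{deep} if $\Tr_H\OO_L\subseteq p\OO_L$, that is, if $d_H\geq e$.

We also recall from \cite[III, \S2]{FV} that the ramification jump of a cyclic extension of degree $p$ of a field $E$ finite over $F$ is at most $p[E:F]/(p-1)$. Equality holds only if $E$ contains the $p$th roots of unity and the extension is generated by a $p$th root of a uniformiser.

\begin{lemma}\label{lem:bound}
Let $V\leq P$ and $j\geq1$, and suppose that $I_j\not\leq V$. Then
\[
[I_j:V_j]\sum_{i=1}^j|V_i|\leq\frac{pe}{p-1}.
\]
\end{lemma}

\begin{proof}
Put $B=VI_j$. For $i\leq j$ we have $B_i=V_iI_j$, so the left-hand side is $\sum_{i=1}^j|B_i|$. Choose a subgroup $B'\geq V$ of index $p$ in $B$. It is normal in $B$ and does not contain $B_j$. By Herbrand's theorem the jump of $L^{B'}/L^B$ is at least $|B|^{-1}\sum_{i=1}^j|B_i|$. It is at most $|B|^{-1}pe/(p-1)$.
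\end{proof}

\begin{lemma}\label{lem:deep}
If $H$ and $H'$ are deep, then $H\cap H'\cap P\neq1$.
\end{lemma}

\begin{proof}
The groups $V=H\cap P$ and $V'=H'\cap P$ are non-trivial by \eqref{eq:different}. Suppose that $V\cap V'=1$. Then $|H||V'|\leq e$ and $|H'||V|\leq e$, so $m=\max(|H|,|H'|)$ is at most $e/p$. One of the two groups, say $V$, does not contain $Z$. Lemma \ref{lem:bound} gives
\[
e\leq d_H\leq m-1-t+\frac{e}{p-1}.
\]
Hence $p=2$ and $t<m$.

These conclusions are symmetric in $H$ and $H'$. Let $j$ be the number of indices $i\geq1$ with $|V_i|\geq4$, and define $j'$ likewise; we may now assume $j\leq j'$. By \eqref{eq:different},
\[
d_H<2m+\sum_{i=1}^j|V_i|.
\]
If $j=0$, this gives $d_H<e$. If $j\geq1$, then $m\leq e/4$ and $[I_j:V_j]\geq|V'_j|\geq4$. The sum is then at most $e/2$ by Lemma \ref{lem:bound}, and again $d_H<e$. In both cases we have a contradiction.
\end{proof}

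\begin{lemma}\label{lem:split}
Let $Y$ be an indecomposable $p$-permutation $R[I]$-lattice such that $\A_IY\subseteq FY$ is projective over $\A_I$. Then the vertex $V$ of $Y$ is one of the groups $I_i$ with $i\geq1$.
\end{lemma}

\begin{proof}
Write $Y=R[I]\eta$, where $\eta\in F[VT']$ is the idempotent of the character $\theta$ in Lemma \ref{lem:pperm}. A splitting of $\A_I\to\A_I\eta$ sends $\eta$ to an element $\epsilon\in\A_I$ with $\eta\epsilon=\epsilon$ and $\epsilon\eta=\eta$. Thus $\epsilon$ is a projection of $L$ onto $\eta L$ that preserves $\OO_L$.

Suppose that $V$ is not a ramification group, and let $j$ be maximal with $I_j\not\leq V$. The existence of $\epsilon$ is inherited by $L^{I_{j+1}}$, whose ramification groups are the images of the $I_i$. Replacing $L$ by this field, we may assume that $V\neq1$ and $Z\not\leq V$.

Put $A=\ncl_I(V)$ and $b=[I:AT']$. If $b=1$, then $A=P$ and $V\Phi(P)$ is normal in $I=PT'$. This forces $V=P$, which is false. So $b\geq2$.

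Let $\mathfrak a=\Tr_A\OO_L$. Since $\Tr_A$ is central in $F[I]$,
\begin{equation}\label{eq:traces}
\mathfrak a\cap\eta L\subseteq\Tr_A(\epsilon\OO_L)\subseteq|V|\,\Tr_{L^V/L^A}\OO_{L^V}.
\end{equation}
Let $\varpi$ be a uniformiser of $L^{AT'}$, so $v(\varpi)=1/b$. If $d_V/e\leq v(|V|)-1/b$, then transitivity of the different shows that the right-hand side of \eqref{eq:traces} lies in $\varpi\mathfrak a$. The non-zero lattice $\mathfrak a\cap\eta L$ would then be contained in $\varpi(\mathfrak a\cap\eta L)$, which is impossible. Therefore
\begin{equation}\label{eq:lower}
d_V/e>v(|V|)-1/2.
\end{equation}

Lemma \ref{lem:bound} with $j=t$ gives $d_V<|V|+e/(p-1)\leq3e/2$. So $|V|=p$. Let $s$ be the jump of $L/L^V$. We claim that $p(p-1)s<e$.

If $s<t$, then $\sum_{i=1}^t|V_i|>ps$, and the claim follows from Lemma \ref{lem:bound}. If $s=t$, then $V<Z$, so the elementary abelian group $Z$ has order at least $p^2$. Every subextension of degree $p$ of $L/L^Z$ has jump $t$. By Kummer theory they cannot all be generated by $p$th roots of uniformisers. Hence $t<pe/((p-1)|Z|)$, and the claim follows again.

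We conclude that $d_V=(p-1)(s+1)\leq e/p+p-2\leq e/2$, since $e\geq p^2$. This contradicts \eqref{eq:lower}.
\end{proof}

\section{Local freeness and permutation modules}\label{sec:perm}

Throughout this section we assume that $M=\A\alpha$ is free.

\begin{theorem}\label{thm:key}
The ideal $J$ annihilates every non-projective indecomposable summand of $k[G/I]$.
\end{theorem}

\begin{proof}
Write the summand as $Y/pY$, with $Y$ an indecomposable summand of $R[G/I]$. The inclusion $R\subseteq\OO_L$ embeds $Y$ in $M$ with torsion-free cokernel, so $Y$ is an $\A$-submodule. The residue map $\OO_L\to k$ induces an $R[G]$-linear map
\[
\rho:M\longrightarrow k[G/I]\longrightarrow Y/pY
\]
whose restriction to $Y$ is reduction modulo $p$. Thus $M=Y+\ker\rho$.

If $Y\subseteq\mathrm{rad}(\A)M$, then $M=\A\ker\rho$ by Nakayama's lemma. Hence $JM=J\ker\rho\subseteq\ker\rho$, and we are done. Otherwise $Y$ projects onto an indecomposable summand of the projective $\A$-module $M$. This surjection splits and so is an isomorphism. We may therefore assume that $Y$ is a direct summand of $M$.

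Decompose $Y=\bigoplus_jY_j$ into indecomposable $R[I]$-lattices, with vertices $V_j$. Each $\A_IY_j$ is a summand of $\A_IM$, which is free by Lemma \ref{lem:conductor}(i). So each $V_j$ is a ramification group by Lemma \ref{lem:split}, and $Y_j$ is a projective $R[I/V_j]$-module by Lemma \ref{lem:pperm}. Let $Y'$ be the sum of the $Y_j$ with $V_j\neq1$; the group $Z$ acts trivially on it. Put
\[
C=Y'\cap JY,\qquad c=\sum_jv(|V_j|)\rank Y_j.
\]
We shall show that
\begin{equation}\label{eq:length}
\len(Y/JY)\leq c\leq\len(Y'/C).
\end{equation}

Evaluation at $\alpha$ identifies $Y$ with
\[
\Hom_{R[G]}(M,Y)=\bigoplus_j\Hom_{R[I]}(\OO_L,Y_j).
\]
The $j$th term has the same rank as $Y_j$, by the normal basis theorem. Multiplication by $|V_j|$ on $Y_j$ factors through a projective $R[I]$-module. By Lemma \ref{lem:conductor}(i) and (ii), $|V_j|$ times the $j$th term therefore consists of maps with image in $JY$. This proves the first inequality.

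For the second, note that $C\subseteq JM\subseteq R[G]\alpha$. Hence $C^{I_i}\subseteq\Tr_{I_i}M$. Projecting onto the $R[I]$-summand $Y'$ of $M$, we get
\begin{equation}\label{eq:C}
C^{I_i}\subseteq\Tr_{I_i}Y'\qquad(1\leq i\leq t).
\end{equation}
Filter $Y'$ by $0\subseteq Y'^{I_1}\subseteq\dots\subseteq Y'^{I_t}=Y'$. If $V_j\leq I_i$, then $\Tr_{I_i}Y_j=|V_j|Y_j^{I_i}$. If not, then $Y_j$ lies in the preceding step of the filtration. So \eqref{eq:C} gives $\mathrm{gr}\,C\subseteq\bigoplus_{V_j\neq1}|V_j|\,\mathrm{gr}\,Y_j$, and \eqref{eq:length} follows.

Thus $Y'/C\to Y/JY$ is an isomorphism. It follows that $Z$, and hence $B=\ncl_G(Z)$, acts trivially on $Y/JY$. Moreover $C\subseteq pY'$, by \eqref{eq:C} with $i=t$. So the $k[G]$-module $\overline Y=Y/(JY+pY)$ is the isomorphic image of $Y'/pY'$.

Let $V\leq P$ be a vertex of $Y$; it is non-trivial. As $Y/Y'$ is projective over $R[I]$, the map $(Y/pY)(V)\to\overline Y(V)$ is an isomorphism. So $N_B(V)$ acts trivially on a non-zero projective $k[N_G(V)/V]$-module. Hence $N_{BV}(V)/V$ has order prime to $p$, which means that $V$ is a Sylow $p$-subgroup of $BV$.

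Consequently $R[G/V]$ is the direct sum of $R[G/BV]$ and a lattice whose $B$-coinvariants are zero. Now $Y$ is an indecomposable summand of $R[G/V]$, and its $B$-coinvariants map onto $\overline Y\neq0$. So $Y$ is isomorphic to a summand of $R[G/BV]$. Then $Z$ acts trivially on $Y$, whence $Y=Y'$ and $JY=C\subseteq pY$.
\end{proof}

Define
\[
G^*=\{x\in G:P\cap{}^xP\neq1\}.
\]

\begin{corollary}\label{cor:star}
\begin{enumerate}
\item For every $x\in G^*$ the group $I\cap{}^xI$ is deep.
\item The set $G^*$ is a subgroup of $G$, and $O_p(G^*)\neq1$.
\item Let $I\leq H\leq G$ and let $A$ be a normal subgroup of $H^*=H\cap G^*$. Then $\ncl_H(A)\cap G^*\leq AI$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $I\leq H\leq G$, write $k[H/I]=U\oplus U'$, where $U'$ is projective and $U$ has no non-zero projective summand. As $k[H/I]$ is a summand of the restriction of $k[G/I]$, Theorem \ref{thm:key} and the Krull--Schmidt theorem show that $J_IU=0$.

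(i) Take $H=G$. The module $k[I/(I\cap{}^xI)]$ is a $k[I]$-summand of $k[G/I]$. It is killed by $\Tr_P$, so it has no projective summand. Hence it is isomorphic to a summand of $U$, and Lemma \ref{lem:conductor}(iii) applies.

(ii) For $x,y\in G^*$ we have $P\cap{}^xP\cap{}^yP\neq1$, by (i) and Lemma \ref{lem:deep}. So $x^{-1}y\in G^*$, and (G1) gives $O_p(G^*)\neq1$.

(iii) Over $k[I]$, both $k[H^*/I]$ and $U$ have a projective complement in $k[H/I]$. Neither has a projective summand; for $U$ this is Lemma \ref{lem:conductor}(iv). The projection $k[H^*/I]\to U$ is thus a stable isomorphism between modules without projective summands, and hence an isomorphism. In particular $\Tr_IU=0$.

Let $u\in U$ be the image of the trivial coset, and put $w=\sum_{a\in AI/I}au$. Let $f:k[H/I]\to U$ be the $k[H]$-linear map sending the trivial coset to $w$. The module $U'$ is generated by an element of $U'^I=\Tr_IU'$, so $f(U')=0$. Since $k[H/I]=k[H^*/I]+U'$, we obtain
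\[
k[H]w=k[H^*]w\cong k[H^*/AI].
\]
So $A$, and therefore $\ncl_H(A)$, acts trivially on this $k[H]$-module. The stabiliser of $w$ in $H^*$ is $AI$.
\end{proof}

\section{Criteria for local freeness}\label{sec:local}

\subsection{Weakly ramified primes}
The next result holds for every $G$. When $I$ is normal, the freeness assertion is due to Ferri \cite[\S7]{Fer}, building on work of Johnston \cite{Joh}.

\begin{theorem}\label{thm:weak}
Let $p$ be wildly and weakly ramified, and put $N=\ncl_G(I)$. Then $\OO_K$ is locally free over $\A_{K/\Q}$ at $p$ if and only if $I=N$ or $I$ is strongly $p$-embedded in $N$. In that case
\[
\A_{K/\Q,p}=\Z_p[G]+p^{-1}\Z_p[G]\Tr_N.
\]
\end{theorem}

\begin{proof}
Suppose that $\OO_K$ is locally free at $p$. Here $d_H=|H|+|H_1|-2$, so $I$ is the only deep subgroup. By Corollary \ref{cor:star}(i), $I$ is normal in $G^*$. Corollary \ref{cor:star}(iii) then gives $N\cap G^*=I$, which is the required condition.

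Conversely, assume this condition. Then $P$ acts freely on the non-trivial cosets in $N/I$. So $P$ is a Sylow subgroup of $N$, and $\F_p[N/I]$ is the sum of $\F_p$ and a projective module. Hence $\F_p[G/I]=\F_p[G/N]\oplus Y_p$ with $Y_p$ projective.

In a weakly ramified Galois extension of $p$-adic fields, the maximal ideal is free over the group ring (\cite[Theorem 1.1]{Koc}, \cite[Theorem 1.1]{Joh}). So the radical $\mathfrak b_p$ of $\OO_{K,p}$ is free over $\Z_p[G]$. Also $\OO_{K,p}/\mathfrak b_p\cong\F_p[G/I]$.

Let $X_p\subseteq\OO_{K,p}$ be the preimage of $Y_p$. It is a lattice of finite projective dimension, hence projective. It affords the regular character, so $X_p=\Z_p[G]\alpha$ for some $\alpha$. Finally,
\[
\F_p[G/N]\cong\OO_{K,p}/X_p\subseteq(p^{-1}X_p/X_p)^N=(X_p+p^{-1}\Tr_NX_p)/X_p,
\]
and the two ends have the same order. Thus $\OO_{K,p}$ is freely generated by $\alpha$ over the ring $\Z_p[G]+p^{-1}\Z_p[G]\Tr_N$.
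\end{proof}

\subsection{Groups without soluble normal subgroups}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Since $I$ is soluble, it is not normal in $G$. By Theorem \ref{thm:weak}, it suffices to assume that $M=\A\alpha$ is free and to prove that $I_2=1$.

\emph{Step 1: there is a minimal normal subgroup $S$ of $G$ with $S\cap G^*\leq I$.}
Put $O=O_p(G^*)\neq1$, and choose a minimal normal subgroup $S\leq\ncl_G(O)$. It is a direct power of a non-abelian simple group. By Corollary \ref{cor:star}(iii), $S\cap G^*$ lies in the soluble group $OI$. As $C_G(P)\leq G^*$, no simple factor of $S$ is centralised by $P$. So $[S,P]=S$.

Put $H=SI$. Then $H^*=(S\cap G^*)I\leq OI$, so $H^*=P^*\rtimes T$ for a $p$-group $P^*\geq P$. The subgroup $A=\Phi(P^*)P$ is normal in $H^*$, and $\ncl_H(A)\geq[S,P]=S$. Corollary \ref{cor:star}(iii) now gives $H^*=AI$. Thus $P^*=\Phi(P^*)P$, so $P^*=P$ and $H^*=I$.

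\emph{Step 2: the structure of $SP$.}
By Step 1, $I$ is strongly $p$-embedded in $SI$, and $P$ is a Sylow subgroup of $SI$. Put $Q=P\cap S$ and $T_0=T\cap S$. The group $S\cap I=QT_0$ equals $S\cap G^*$, so both it and $Q$ are normal in $G^*$.

For $1\neq x\in P$ we have $C_S(x)\leq QT_0$. Hence $Q\neq1$ by (G2). Also $T_0\neq1$, since otherwise the perfect group $S$ would be a Frobenius group with complement $Q$.

Suppose that $P$ contains no $C_p\times C_p$. Every non-abelian simple group contains $C_2\times C_2$, so $p$ is odd and $P$ is cyclic. By Burnside's transfer theorem $N_S(Q)=QT_0$ does not centralise $Q$. Hence $P=[P,T_0]\leq S$. If instead $P$ contains $C_p\times C_p$, then (G3) applies to $SP$. So one of the following holds:
\begin{itemize}
\item[(a)] $Q=P$;
\item[(b)] $(S,p)=(\PSL_2(8),3)$ or $(\mathrm{Sz}(32),5)$, and $SP\cong\mathrm{Aut}(S)$.
\end{itemize}
In case (b), $Q$ is cyclic of order $p^2$ and $P/Q\cong\mathrm{Out}(S)\cong C_p$.

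\emph{Step 3: the ideal $\Tr_P\OO_L$ is not contained in the square of the maximal ideal of $L^P$.}
Suppose that it is. Let $\theta$ be the faithful character of $I/P$ by which $I$ acts on the uniformiser $\pi=p^{1/|T|}$ of $L^P$. The $\theta$-eigenspace of $\pi^2R[\pi]$ is $p\pi R$. So $J_Ik_\theta=0$, by Lemma \ref{lem:conductor}(iii).

Choose a surjection $\OO_L\to R_\theta$ of $R[I]$-modules. It induces a surjection $M\to X=\Ind_I^GR_\theta$, so $X$ is an $\A$-lattice. We claim that $JX\neq X$. Otherwise the image of $\alpha$ has the form $\sum_{i=1}^rj_ix_i$ with $j_i\in J$, and $M\to X$ factors through $R[G]^r$ via $a\alpha\mapsto(aj_i)_i$. Then $\OO_L\to R_\theta$ factors through a projective $R[I]$-module. By Lemma \ref{lem:conductor}(ii) its image lies in $pR_\theta$, which is absurd.

Let $U$ be a simple $\A$-module quotient of $X/JX$. Over $R[I]$ we have $X=X'\oplus X''$, where $X'=\Ind_I^{G^*}R_\theta$ and $X''$ is projective. By Step 2, $Q$ acts trivially on $X'$ and $e_{T_0}X'=0$. The same is true of the image $U'$ of $X'$ in $U$.

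Any $\A$-linear map $\psi:M\to U$ lifts to $X$. The $X''$-component of the lift sends $\OO_L$ into $J_IX''$, which maps to zero in $U$. So $\psi|_{\OO_L}$ factors through $X'$, and therefore induces an $R[I]$-linear map $e_Q\OO_L\to U'$. This map determines $\psi$. If $e_Q\OO_L$ is generated by $g$ elements over $R[I]$, we deduce that
\begin{equation}\label{eq:dim}
\dim U=\dim\Hom_\A(M,U)\leq g\dim U'.
\end{equation}

In case (a), $e_Q\OO_L$ is free of rank one over $R[I/P]$. So $U=U'$. Then $Q$ acts trivially on $U$, and hence so does $S=\ncl_G(Q)$. This contradicts $e_{T_0}U'=0$.

In case (b), $T$ centralises $P/Q\cong\mathrm{Out}(S)$, so $I/Q\cong C_p\times T$. Each $T$-eigenspace of $e_Q\OO_L$ is an extension of $R[\zeta_p]$ by $R$. So we may take $g=2$. For a $k[S]$-module $E$ put $\delta(E)=\dim(1-e_{T_0})E^Q$. This function is subadditive in exact sequences, and \eqref{eq:dim} gives $\dim U\leq2\delta(U)$. It is thus enough to show that $2\delta(E)<\dim E$ for every simple module $E$.

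This is clear if $E$ is trivial. Otherwise $E$ is faithful, so $\dim E>p\geq3$. Distinct conjugates of $Q$ in $S$ meet trivially. By the Green correspondence, the restriction of $E$ to $QT_0$ has at most one non-projective indecomposable summand. A generator of $Q$ acts on each indecomposable $k[QT_0]$-module with a single Jordan block. So all but at most one of its blocks on $E$ have size $p^2\geq9$, and $2\dim E^Q<\dim E$.

\emph{Step 4: conclusion.}
By Step 3 we have $d_P<2|P|$, that is, $\sum_{i\geq2}(|I_i|-1)\leq1$. If $I_2\neq1$, then $p=2$, $|I_2|=2$ and $I_3=1$. The group $T$ acts on $I_2/I_3$ through the square of a faithful character \cite[IV, Proposition 9]{Ser}. As $|T|$ is odd, this action is faithful, so $T=1$. This contradicts $T_0\neq1$.
\end{proof}

\section{The class of the ring of integers}\label{sec:class}

\subsection{Review of the Hom-description}\label{subsec:hom}
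We follow the conventions of \cite{Fro}, and fix embeddings of $\overline\Q$ in $\mathbb C$ and in each $\overline\Q_\ell$. Let $\Lambda$ be an order in $\Q[G]$. A class in $\Cl(\Lambda)$ is represented by a family $(f_\ell)$, where $f_\ell$ is a Galois-equivariant homomorphism from the virtual characters of $G$ to $\overline\Q_\ell^\times$, unit-valued for almost all primes $\ell$. One factors out $\prod_\ell\Det(\Lambda_\ell^\times)$, and the equivariant $\overline\Q^\times$-valued homomorphisms that are positive on all symplectic characters. The lattice with completions $\Lambda_\ell\lambda_\ell$ is represented by $(\Det\,\lambda_\ell)$.

Let $\xi$ be the character of a virtual $\Q[G]$-module and let $r\in\Q_\ell^\times$. We write $[r,\xi]_\ell\in\Cl(\Z[G])$ for the class whose $\ell$-component is $\chi\mapsto r^{\langle\chi,\xi\rangle}$ and whose other components are $1$. This symbol is a homomorphism in each variable and commutes with induction. It has the following properties.

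\begin{itemize}
\item[(S1)] For $r\in\Q^\times$ we have $\sum_\ell[r,\xi]_\ell=0$. Indeed, $\langle\chi,\xi\rangle$ is even when $\chi$ is symplectic.
\item[(S2)] If $\xi$ is absolutely irreducible, $r\in\Z_\ell^\times$, and $r\equiv1$ modulo $|G|/\xi(1)$ in $\Z_\ell$, then $[r,\xi]_\ell=0$. Indeed, realise $\xi$ by integer matrices $\rho(g)$. Then $\epsilon=\xi(1)|G|^{-1}\sum_g\rho_{11}(g^{-1})g$ is a primitive idempotent, and $1+(r-1)\epsilon\in\Z_\ell[G]^\times$.
\item[(S3)] If $Y$ is a projective $\Z_\ell[G]$-lattice with character $\xi$, then $[Y/\ell Y]=-[\ell,\xi]_\ell$.
\end{itemize}

For $m$ prime to $|G|$, the class $[\Z/m\Z]$ of the trivial module is a \emph{Swan class}. It is multiplicative in $m$, depends only on $\pm m$ modulo $|G|$, and vanishes if $G$ is cyclic \cite{Swa}.

The resolvent of an element $a$ is $(a|\chi)=\Det_\chi(\sum_gg(a)g^{-1})$. We write $\tau$ for Galois Gauss sums, and $V_\chi$ for a representation affording $\chi$. For $\overline\Q_\ell^\times$-valued functions on the characters of a group $H$, we write $f\sim f'$ if $f/f'\in\Det(\OO_E[H]^\times)$ for some finite tamely ramified extension $E/\Q_\ell$. This relation is preserved by induction to a larger group. We need three results of Fr\"ohlich and Taylor.

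\begin{itemize}
\item[(F1)] If $f\sim1$ and $f$ is Galois-equivariant, then $f\in\Det(\Z_\ell[H]^\times)$ \cite[Theorem 10A]{Fro}.
\item[(F2)] Let $E/\Q_p$ be a tamely ramified Galois extension with inertia group $T$, Frobenius element $\phi$ and normal integral basis generator $a$. Put $\tau'(\chi)=\tau(\chi)/\det(-\phi\mid V_\chi^T)$. Then $\tau'\sim1$ at each $\ell\neq p$, and $\tau'\sim(a|\cdot)$ at $p$ \cite[Theorems 30 and 31]{Fro}.
\item[(F3)] If $K=\Q[G]\alpha_0$, then $\chi\mapsto\tau(\chi)/(\alpha_0|\chi)$ is Galois-equivariant. At a symplectic character its value is real, with the sign of the Artin root number \cite[III, \S\S3--4]{Fro}.
\end{itemize}

The class $W_{K/\Q}$ is represented by any equivariant $\overline\Q^\times$-valued homomorphism with the signs in (F3). It is zero if $G$ has no irreducible symplectic character.

\subsection{Resolvents and Gauss sums}
In this subsection, $L/\Q_p$ denotes a finite Galois extension with group $D$ that is wildly and weakly ramified. We assume that its inertia group $I=P\rtimes T$ has $T\neq1$. Then $P$ is elementary abelian, and each non-trivial element of $T$ acts on it without non-trivial fixed points. By the Frattini argument, $D=P\rtimes\Gamma$ with $\Gamma=N_D(T)$. We identify $\Gamma$ with $\Gal(L^P/\Q_p)$ and choose a Frobenius element $\phi\in\Gamma$.

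The next two lemmas compare $L$ with the tamely ramified field $L^P$. Related computations for abelian weakly ramified extensions appear in \cite{PV} and \cite{BC}.

\begin{lemma}\label{lem:resolvent}
Let $\alpha$ and $\beta$ generate the maximal ideals of $L$ and $L^P$ over $\Z_p[D]$ and $\Z_p[\Gamma]$ respectively. Then $(\alpha|\chi)\sim(\beta\,|\,\chi|_\Gamma)$ as functions on the characters of $D$.
\end{lemma}

\begin{proof}
Let $\mathfrak m$ be the maximal ideal of $L$ and put $\OO=\OO_{L^I}$. We have $\OO\otimes_{\Z_p}\mathfrak m\cong\Ind_I^D\mathfrak m$, and two generators of this module differ by a unit of $\OO[D]$. So $(\alpha|\chi)\sim(\alpha'\,|\,\chi|_I)$, where $\alpha'$ generates $\mathfrak m$ over $\OO[I]$. Likewise $(\beta\,|\,\chi|_\Gamma)\sim(\beta'\,|\,\chi|_T)$ with $\beta'=\Tr_P\alpha'$. It thus suffices to show that the function
\[
f(\chi)=(\alpha'|\chi)/(\beta'\,|\,\chi|_T)
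\]
on the characters of $I$ lies in $\Det(\OO[I]^\times)$. It equals $1$ on the characters of $I/P$. The other irreducible characters are induced from $P$.

For $x\in L$ put $r(x)=\sum_{g\in P}g(x)g^{-1}$, and let $I$ act on the commutative ring $L[P]$ through the coefficients. For every linear character $\psi$ of $P$,
\[
(\alpha'|\Ind_P^I\psi)=\psi(\Delta),\qquad\Delta=\det\bigl(s(r(s'^{-1}\alpha'))\bigr)_{s,s'\in T}.
\]
Let $\gamma$ generate $\mathfrak m$ over $\OO_{L^P}[P]$, and let $(c_i)$ be an $\OO$-basis of $\OO_{L^P}$. Both $(s'^{-1}\alpha')$ and $(c_i\gamma)$ are $\OO[P]$-bases of $\mathfrak m$. Up to a unit of $\OO[P]$, we therefore have
\[
\Delta=\det(s(c_i))\,\Pi,\qquad\Pi=\prod_{s\in T}s(r(\gamma)).
\]

The element $\Pi$ is fixed by $T$. An element $g\in P$ multiplies it by $\prod_ss^{-1}gs\in C_P(T)=1$. So its coefficients lie in $\mathfrak m\cap\OO=p\OO$. Its augmentation is the norm to $L^I$ of the uniformiser $\Tr_P\gamma$ of $L^P$. Since $\OO[P]$ is local, $\Pi/p$ is a unit.

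Hence $\Delta=cu$, with $c\in L^\times$ and $u\in\OO[P]^\times$ of augmentation $1$. Taking $\psi=1$ shows that $c$ is the resolvent of $\beta'$ at the regular character of $T$. So $f(\Ind_P^I\psi)=\psi(u)$ for all $\psi$. In particular $u$ commutes with $T$.

The units of augmentation $1$ in $\OO[P]$ form a pro-$p$ group. So $u=w^{|T|}$ for a unique such unit $w$, which also commutes with $T$. Then $f=\Det(w)$.
\end{proof}

\begin{lemma}\label{lem:gauss}
For every character $\chi$ of $D$,
\[
\tau(\chi)=\tau(\chi|_\Gamma)\det(p\phi^{-2}\mid V_\chi^T/V_\chi^I).
\]
\end{lemma}

\begin{proof}
We may assume that $\chi$ is irreducible and non-trivial on $P$. Then $\chi=\Ind_{P\Gamma_\psi}^D(\psi\eta)$. Here $\psi\neq1$ is a character of $P$, extended trivially on its stabiliser $\Gamma_\psi$, and $\eta$ is a character of $\Gamma_\psi$. As $\Gamma_\psi\cap T=1$, the field $E=L^{P\Gamma_\psi}$ has ramification index $e_0=|T|$ over $\Q_p$, and $\eta$ is linear. As characters of $E^\times$, $\eta$ is unramified, while $\psi$ has order $p$ and conductor exponent $2$. By inductivity in degree zero,
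\[
\tau(\chi)/\tau(\chi|_\Gamma)=\tau_E(\psi\eta)/\tau_E(\eta).
\]

The restriction of $\psi$ to $\Q_p^\times$ corresponds to the determinant of $\Ind_{P\Gamma_\psi}^D(\psi-1)$. This determinant is trivial on $\Gamma$ and on $P\leq[D,D]$, so $\psi(p)=1$. Let $\mu$ be the group of roots of unity of order prime to $p$ in $E$. Choose a uniformiser $\pi$ of $E$ with $\pi^{e_0}\in p\mu$. Then $\psi$ is trivial on $\mu$ and on $\pi$. Moreover $\Tr_{E/\Q_p}(\zeta/\pi)=0$ for $\zeta\in\mu$, because $e_0>1$.

Let $\Psi$ be the standard additive character of $E$, and let $p^f$ be the order of the residue field. The element $p\pi$ generates the product of the conductor of $\psi\eta$ and the different of $E$. Hence
\[
\tau_E(\psi\eta)=\eta(p\pi)^{-1}\sum_{\zeta\in\mu}\ \sum_{x\in\OO_E/\pi}\psi(1+x\pi)\Psi(\zeta x/p)=p^f\eta(\pi)^{-e_0-1},
\]
since the inner sum is non-zero for exactly one $\zeta$. Also $\tau_E(\eta)=\eta(\pi)^{1-e_0}$. The quotient is $p^f\eta(\pi)^{-2}$. Finally, $V_\chi^I=0$, and $V_\chi^T$ has dimension $f$, with $\phi$ acting with determinant $\pm\eta(\pi)$.
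\end{proof}

\subsection{Computation of the class}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Let $\Sigma$ be the set of wildly ramified primes, and let $\mathfrak b$ be the product of all primes of $K$ above $\Sigma$. By Theorem \ref{thm:local} and Step 2 of its proof, each $p\in\Sigma$ is weakly ramified and its tame complement $T_p$ is non-trivial. So $\mathfrak b$ is locally free over $\Z[G]$, and the two lemmas above apply. If $\alpha_\ell$ generates $\mathfrak b_\ell$, then $[\mathfrak b]$ is represented by the functions $(\alpha_\ell|\chi)/(\alpha_0|\chi)$.

For $p\notin\Sigma$, let $\tau'_p(\chi)$ be the function of (F2), evaluated at the restriction of $\chi$ to the decomposition group. For $p\in\Sigma$, put $\tau'_p(\chi)=\tau'(\chi|_\Gamma)$. Let $\tau'=\prod_p\tau'_p$, the product being over the ramified primes.

By Lemma \ref{lem:gauss}, $\tau/\tau'$ is Galois-equivariant. It is positive at a symplectic character $\chi$, because the spaces of fixed vectors that occur carry Frobenius-invariant symplectic forms. By (F3), $\tau'(\chi)/(\alpha_0|\chi)$ represents $W_{K/\Q}$.

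For $\ell\notin\Sigma$, (F2) gives $(\alpha_\ell|\chi)/\tau'(\chi)\sim1$. For $p\in\Sigma$ we may take $\beta=(1+(p-1)e_{T_p})a$ in Lemma \ref{lem:resolvent}, where $a$ generates a normal integral basis of $L^P$. Together with (F2), this gives
\[
(\alpha_p|\chi)/\tau'(\chi)\sim p^{\langle\chi,1_{T_p}^G\rangle}.
\]
By (F1) we obtain $[\mathfrak b]=W_{K/\Q}+\sum_{p\in\Sigma}[p,1_{T_p}^G]_p$. Each term of the sum is induced from a Swan class of a cyclic group. So $[\mathfrak b]=W_{K/\Q}$.

Let $X$ be the lattice between $\mathfrak b$ and $\OO_K$ whose completions at $p\in\Sigma$ are the lattices $X_p$ in the proof of Theorem \ref{thm:weak}. It is locally free over $\Z[G]$, and $[X]=[\mathfrak b]+\sum_p[Y_p]$. Since $\OO_K=\A_{K/\Q}X\cong\A_{K/\Q}\otimes_{\Z[G]}X$, the formula follows. The last assertion is Jacobinski's cancellation theorem \cite[(51.24)]{CR}.
\end{proof}

\section{Leopoldt-type theorems for $A_n$ and $S_n$-extensions of $\Q$}\label{sec:AnSn}

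From now on $G=A_n$ or $S_n$ with $n\geq5$, except in Corollary \ref{cor:psl}. These groups have no irreducible symplectic character, so $W_{K/\Q}=0$ and the Eichler condition holds. Let $\Sigma$ be the set of wildly ramified primes. For $p\in\Sigma$, let $N_p\in\{A_n,S_n\}$ be the normal closure of the inertia group.

\subsection{Local freeness}

\begin{prop}\label{prop:list}
The ring $\OO_K$ is locally free at $p\in\Sigma$ if and only if $p$ is weakly ramified, its inertia group is the normaliser in $N_p$ of a Sylow $p$-subgroup of $N_p$, and one of the following holds:
\begin{enumerate}
\item $N_p=S_n$ and $p\in\{n-1,n\}$;
\item $N_p=A_n$ and $p\in\{n-2,n-1,n\}$;
\item $N_p=A_n$ and $(n,p)=(5,2)$ or $(6,3)$.
\end{enumerate}
Case \textup{(iii)} can occur only if $G=S_n$.
\end{prop}

\begin{proof}
In the listed cases distinct Sylow $p$-subgroups of $N_p$ meet trivially, so their normalisers are strongly $p$-embedded. Thus Theorem \ref{thm:local} gives local freeness.

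Conversely, suppose that $p$ is weakly ramified and $I$ is strongly $p$-embedded in $N_p$. Then $P$ is an abelian Sylow subgroup of $N_p$, with normaliser $I$. Since $T$ acts on $P$ without fixed points, $C_{N_p}(x)=P$ for all $1\neq x\in P$. If $p=2$, then $N_p=A_5$ because $P$ is abelian. If $p$ is odd, take $x$ to be a $p$-cycle. Then $N_p\cap S_{n-p}$ is a $p$-group, which gives the list.

If $G=A_n$, then the decomposition group equals $I$. So the residue field is $\F_p$ and $|P|=p$. This excludes (iii).
\end{proof}

\subsection{The obstruction from Swan modules}
Taylor \cite{Tay78}, extending work of Ullom \cite{Ull}, determined the group of Swan classes of every group of prime power order. It has order $|H|/3$ for a non-cyclic $3$-group $H$, and order $2$ for $H=C_2^3$. In both cases it follows that
\begin{equation}\label{eq:swan}
[\Z/m\Z]=0\text{ in }\Cl(\Z[H])\iff m\equiv\pm1\bmod|H|.
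\end{equation}
We shall also use that $C_4$, $C_2^2$, $S_4$ and $A_5$ have trivial class groups (\cite{RU}, \cite[\S50]{CR}).

\begin{proof}[Proof of necessity in Theorems \ref{thm:An} and \ref{thm:Sn}]
Suppose that $\OO_K\cong\A_{K/\Q}$ and $\Sigma\neq\emptyset$. By Proposition \ref{prop:list} we may assume that $n\geq6$.

Let $H\leq G$ have order prime to $\Sigma$ and no irreducible symplectic character. Then $K/K^H$ is tamely ramified, so $[\OO_K]=0$ in $\Cl(\Z[H])$ by \cite{Tay81}. By Theorem \ref{thm:weak}, $\A_{K/\Q}/\Z[G]\cong\bigoplus_{p\in\Sigma}\F_p[G/N_p]$. Hence
\begin{equation}\label{eq:obstruction}
\sum_{p\in\Sigma}\bigl[\F_p[G/N_p]\bigr]=0\quad\text{in }\Cl(\Z[H]).
\end{equation}

First suppose that $3\notin\Sigma$. Let $H$ be a Sylow $3$-subgroup. It is non-cyclic, of order $3^a>n$. By \eqref{eq:swan} and \eqref{eq:obstruction},
\[
m:=\prod_{p\in\Sigma}p^{[G:N_p]}\equiv\pm1\bmod3^a.
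\]
If $\Sigma=\{p\}$, this forces the odd prime $p$ to be $\pm1$ modulo $2\cdot3^a$. That is impossible, as $p\leq n$.

So $\Sigma=\{n-2,n\}$, and $x=n-1$ is divisible by $6$. The integer $m$ is one of
\[
x^2-1,\qquad(x^2-1)^2,\qquad(x+1)(x-1)^2=1+x(x^2-x-1).
\]
The congruence gives $3^a\mid x^2$ in the first two cases, and $3^a\mid x$ in the third. If $x>6$, then $x$, $x/2$ and $3$ are distinct factors in $n!$, so $3^a\nmid x^2$. Thus $n=7$. The third case is excluded because $9\nmid6$, so $N_5=N_7=A_7$, as required.

Now suppose that $3\in\Sigma$. Then $G=S_6$ and $\Sigma\subseteq\{3,5\}$. It remains to exclude $N_5=S_6$. In that case take $H=\langle(12),(34),(56)\rangle$. The $H$-module $\F_3[G/A_6]$ is induced from $C_2^2$, so its class is zero. But $[\F_5]\neq0$ by \eqref{eq:swan}. This contradicts \eqref{eq:obstruction}.
\end{proof}

\subsection{Freeness in the remaining cases}
The vanishing of the dihedral Swan classes in the next proof is known (see \cite{EM}). The character relation is the one underlying Chen's isogeny \cite{dSE}.

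\begin{lemma}\label{lem:steinberg}
Let $q\geq5$ be a power of an odd prime $p$. Let $H=\PSL_2(q)$ or $\PGL_2(q)$, with Borel subgroup $B$. Then $[p,1_B^H-1]_p=0$ in $\Cl(\Z[H])$.
\end{lemma}

\begin{proof}
We have $1_B^H-1=1_{H_s}^H-1_{H_{ns}}^H$, where $H_s$ and $H_{ns}$ are the normalisers of a split and a non-split torus. This is checked by counting fixed points on unordered pairs of rational points, and on conjugate pairs of quadratic points, of the projective line. Both normalisers are dihedral of order prime to $p$. So it suffices to show that $[\F_p]=0$ for such a dihedral group $\Delta$.

Let $a$ generate the rotations, let $b$ be a reflection, and write $p=2j+1$. Put
\[
y=\sum_{i=0}^ja^i+b\sum_{i=0}^{j-1}a^i.
\]
Its augmentation is $p$, and its value at every other linear character is $\pm1$. In an irreducible representation where $a$ has eigenvalues $\zeta\neq\zeta^{-1}$, its determinant is the cyclotomic unit $\sum_{i=-j}^j\zeta^i$. Hence $\Z[\Delta]/\Z[\Delta]y$ has order $p$, and so is the trivial module $\F_p$.
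\end{proof}

\begin{lemma}\label{lem:two}
Let $r\in1+4\Z_2$. Then $[r,1]_2=0$ in $\Cl(\Z[A_6])$ and in $\Cl(\Z[A_7])$.
\end{lemma}

\begin{proof}
Let $B=C_3^2\rtimes C_4$ be a Sylow $3$-normaliser in $A_6$. We have $1_{C_4}^B=1+\xi_1+\xi_2$, where the $\xi_i$ are absolutely irreducible of degree $4$ and are realised over $\Q$. By (S2) and $\Cl(\Z[C_4])=0$, we get $[r,1]_2=0$ in $\Cl(\Z[B])$.

The group $A_6$ acts on points, on pairs, and on partitions into two triples. The three permutation characters are $1+\chi_5$, $1+\chi_5+\chi_9$ and $1+\chi_9$, where the subscripts are degrees. Therefore
\[
1=1_{A_5}^{A_6}-1_{S_4}^{A_6}+1_B^{A_6},
\]
and the claim for $A_6$ follows.

Finally, $1=1_{A_6}^{A_7}-\chi_6$ with $\chi_6$ absolutely irreducible. As $|A_7|/6=4\cdot105$, we have $[r,\chi_6]_2=0$ by (S2).
\end{proof}

\begin{proof}[Proof of sufficiency in Theorems \ref{thm:An} and \ref{thm:Sn}]
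In each listed case $\OO_K$ is locally free, by Proposition \ref{prop:list}. By Theorem \ref{thm:class} we must show that $\sum_p[Y_p]$ vanishes in $\Cl(\A_{K/\Q})$. By (S3), $[Y_p]$ is induced from the class $-[p,1_I^{N_p}-1]_p$ of $N_p$.

Let $n=5$. If $N_p=A_5$, then $[Y_p]=0$ because $\Cl(\Z[A_5])=0$. If $N_p=S_5\cong\PGL_2(5)$, then $p=5$ and Lemma \ref{lem:steinberg} applies.

Let $n=6$ or $7$, so that every $N_p$ is $A_n$. Put $\nu=1_{A_n}^G$. For $n=6$ we have $[Y_3]=0$ by Lemma \ref{lem:steinberg}, as $A_6\cong\PSL_2(9)$. This settles $\Sigma=\{3\}$.

For $p\in\Sigma$ with $p\geq5$, the order of $I$ divides $p(p-1)$. By (S2), $[p,1]_\ell=0$ in $\Cl(\Z[I])$ for all $\ell\neq p$. So $[p,1]_p=0$ in $\Cl(\Z[I])$ by (S1), and hence
\[
[Y_p]=[p,\nu]_p.
\]
Next, let $p\in\Sigma$, and let $u\in\Z_p^\times$ be congruent to $1$ modulo $|A_n|/p$. By Theorem \ref{thm:weak}, $1+(u-1)e_{A_n}$ is a unit of $\A_{K/\Q,p}$. Therefore
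\begin{equation}\label{eq:unit}
[u,\nu]_p=0\quad\text{in }\Cl(\A_{K/\Q}).
\end{equation}

Put $r=-5$ if $n=6$ and $\Sigma=\{3,5\}$, and put $r=-35$ if $n=7$. Consider the relation $\sum_\ell[r,\nu]_\ell=0$ in $\Cl(\A_{K/\Q})$. The term $\ell=2$ vanishes by Lemma \ref{lem:two}. The term $\ell=3$ vanishes by \eqref{eq:unit} if $n=6$, as $-5\equiv1\bmod3$, and by (S2) for $A_7$ if $n=7$, as $-35\equiv1\bmod9$. The terms with $\ell>n$ vanish by (S2). For $p\mid r$ we have $[r,\nu]_p=[p,\nu]_p=[Y_p]$, by \eqref{eq:unit}. Thus $\sum_p[Y_p]=0$.
\end{proof}

The group $\PSL_2(p)$ also has no irreducible symplectic character. So Theorems \ref{thm:local} and \ref{thm:class} and Lemma \ref{lem:steinberg} give the following.

\begin{corollary}\label{cor:psl}
Suppose that $G\cong\PSL_2(p)$ for a prime $p\geq5$, and that all other primes are tamely ramified. Then $\OO_K$ is free over $\A_{K/\Q}$ if and only if $p$ is tamely ramified or is weakly ramified with ramification index $p(p-1)/2$.
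\end{corollary}

\begin{example}
Let $K$ be the splitting field of $X^p+pX+p$, where $p=5$ or $7$. The discriminants are $5^5\cdot881$ and $-7^7\cdot5\cdot17\cdot1933$. At the ramified primes other than $p$, inertia is generated by a transposition. So $G=S_p$ and $\Sigma=\{p\}$. The polynomial is Eisenstein at $p$, so $I=C_p\rtimes T$ with $|T|$ dividing $p-1$. The conductor-discriminant formula gives $(p-1)(1+t/|T|)=p$, whence $t=1$ and $|T|=p-1$. In both cases $\OO_K$ is therefore locally free over $\A_{K/\Q}$. By Theorem \ref{thm:Sn}, it is free for $p=5$ and is not free for $p=7$.
\end{example}

\end{document}
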